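\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\fptwo}{\mathbb{F}_{p^2}}
\newcommand{\el}{\mathscr{L}}
\newcommand{\es}{\mathscr{S}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\Xb}{\overline{X}}
\renewcommand{\H}{\operatorname{H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
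\newcommand{\Det}{{\det}}

\begin{document}

\title{Sharp weight bounds for Hecke eigenvalues of Siegel modular forms (mod $p$) and of algebraic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Extending a theorem of Serre, Ghitza~\cite{Gh} showed that Siegel modular forms (mod $p$) of genus $g$ and algebraic modular forms (mod $p$) on $\GU_g(B)$ give the same systems of Hecke eigenvalues, provided that all weights are allowed. We determine how large the weights must be. Every system comes from a cusp form of weight at most $p^2/g+O(gp)$, and the main term is optimal for each genus and each level. Weight about $gp$ suffices up to twist, and scalar weight about $gp^2/2$ suffices whenever the central character permits. The main tool is a Cartier operator that is bijective along the superspecial locus.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

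Let $g\geq2$ and $N\geq3$, let $p\nmid N$ be a prime, and let $B$ be the quaternion algebra over $\Q$ ramified at $p$ and $\infty$. By a \emph{system} we mean a system of Hecke eigenvalues, away from $pN$, occurring in the algebraic modular forms (mod $p$) on $\GU_g(B)$ of the level $U$ attached to $N$ in~\cite{Gh}. By the main theorem of that paper, these are exactly the systems occurring in Siegel modular forms (mod $p$) of level $N$. The proof produces a Siegel form by Serre vanishing, so it gives no control of the weight.

A weight is a rational representation $\rho$ of $\GL_g$. The characters of the diagonal torus in $\rho$ are $g$-tuples of integers, and we write $\min\rho$ and $\max\rho$ for the smallest and largest entry among them. We say that $\rho$ has \emph{size at most $K$} if $\min\rho\geq0$ and $\max\rho\leq K$. For an irreducible $\rho$ of highest weight $k_1\geq\dots\geq k_g\geq0$, this means $k_1\leq K$. A system $\Phi$ has cyclotomic twists $\Phi(a)$ and a central exponent $e(\Phi)\in\Z/(p-1)$; see \S\ref{sect:siegel}. We prove the following.

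\begin{thm}\label{thm:main}
Let $\Phi$ be a system.
\begin{enumerate}
\item[(a)] Some twist of $\Phi$ comes from a Siegel cusp form (mod $p$) of level $N$ whose weight has size at most
\[ (g+1)(p+6). \]
\item[(b)] The system $\Phi$ itself comes from such a cusp form whose weight has size at most
\[ \frac{p^2}{g}+(g+3)(p+6). \]
\item[(c)] Let $k\geq\frac12(g+5)(p+3)^2$. Then $\Phi$ comes from a scalar-valued cusp form (mod $p$) of level $N$ and weight $k$ if and only if $e(\Phi)\equiv gk\pmod{p-1}$.
\end{enumerate}
If $p>g^2$, then in each case the eigenvalues are the reductions of those of a cusp form in characteristic $0$, of level $N$ and with the same condition on the weight.
\end{thm}

None of the three main terms $gp$, $p^2/g$, $gp^2/2$ can be lowered.

\begin{thm}\label{thm:sharp}
Suppose $p>4g^2$.
\begin{enumerate}
\item[(a)] For every $N$, there is a system that comes from no Siegel modular form (mod $p$) of level $N$, cuspidal or not, whose weight satisfies $\max\rho<p^2/g-5(g+1)p$.
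\item[(b)] For some $N$, there is a system $\Phi$ with $e(\Phi)=0$ such that no twist of $\Phi$ comes from a cusp form (mod $p$) of level $N$ and weight of size at most $(g-1)p+1$, or from one of scalar weight $0\leq k\leq\frac12(g-1)(p-1)^2$.
\end{enumerate}
\end{thm}

Thus the least size needed in Ghitza's theorem is $p^2/g+O(gp)$ at every level. For large $p$, the best coefficients of $p$ and $p^2$ in Theorem~\ref{thm:main}(a) and (c) lie in $[g-1,g+1]$ and $[\frac{g-1}2,\frac{g+5}2]$ respectively; we do not determine them exactly. Theorem~\ref{thm:sharp}(b) relies on Arthur's classification~\cite{Ar}, and so on the results assumed there. Nothing else in the paper does.

In genus $1$, the classical bounds are $p+1$ up to twist and about $p^2$ without twisting \cite{AS,Ed,Se}. In higher genus, Ghitza showed that all systems are cuspidal~\cite{Gh2}. Goldring and Koskivirta~\cite{GK} and Terakado and Yu~\cite{TY} extended the correspondence to Shimura varieties of Hodge type. These statements do not bound the weight. The only explicit bound for all systems that we know of is due to Yamauchi~\cite{Ya}: for $g=2$ and $p\geq5$ one can reach $k_2\leq p^4+p^2+2p+1$ up to twist, and also arrange $k_1-k_2\leq1$. For $g=2$, Theorem~\ref{thm:main} gives $k_1\leq3p+18$ up to twist, and scalar weights from $\frac72(p+3)^2$ on. For generic non-Eisenstein systems there is finer information in low rank, through the theory of Serre weights; see~\cite{Or}. We impose no condition on the system or on $p$ in Theorem~\ref{thm:main}(a)--(c).

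Section~\ref{sect:prelim} collects the background. In \S\ref{sect:cartier} we construct the Cartier operator from the partial Hasse invariants of the flag space~\cite{EvdG,GK}. The idea of lifting sections by iterating the trace of Frobenius comes from birational geometry~\cite{Sch}. Section~\ref{sect:main} deduces an effective surjectivity theorem for restriction to the superspecial locus, and then Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} is proved in \S\ref{sect:sharp}.

\section{Preliminaries}\label{sect:prelim}

We put $d:=g(g+1)/2$, and work over $\fpbar$ unless stated otherwise. A \emph{constituent} is a composition factor.

\subsection{Representations}

For dominant $\lambda\in\Z^g$, let $\nabla(\lambda)$ be the induced (dual Weyl) module of $\GL_g$ and $L(\lambda)$ its simple socle. Put $|\lambda|:=\sum\lambda_i$. We call $\lambda$ \emph{restricted} if $0\leq\lambda_i-\lambda_{i+1}\leq p-1$ for all $i<g$. A \emph{good filtration} is one whose quotients are of the form $\nabla(\lambda)$. For a power $q$ of $p$, the Frobenius twist of $\rho$ is denoted $\rho^{(q)}$. With exponents indicating repetition, set
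\[ \varpi_j:=(1^j,0^{g-j}),\quad \Lambda^j:=\nabla(\varpi_j),\quad \delta:=(g-1,\dots,1,0),\quad \St_q:=\nabla((q-1)\delta). \]
The following weight plays a central role:
\[ \sigma:=(p-1)\delta+(p+g)\varpi_g,\qquad\text{that is,}\quad\sigma_i=p(g+1-i)+i. \]
We use these facts from~\cite[II.3.16--3.19, II.4.21]{Ja}.
\begin{enumerate}
\item[(R1)] A tensor product of modules with good filtrations has a good filtration.
\item[(R2)] $\St_q\otimes\nabla(\lambda)^{(q)}\cong\nabla((q-1)\delta+q\lambda)$ and $\St_q^*\cong\St_q\otimes\Det^{-(q-1)(g-1)}$. On the flag variety, the Frobenius pushforward of the line bundle of weight $(p-1)\delta$ is trivial.
\item[(R3)] If $\mu$ is restricted and $\xi$ is dominant, then $L(\mu)\otimes L(\xi)^{(p)}\cong L(\mu+p\xi)$, and this is the socle of $\nabla(\mu)\otimes L(\xi)^{(p)}$.
\end{enumerate}

Let
\[ \Gamma:=\GU_g(\fptwo)=\{\gamma\in\GL_g(\fptwo):\gamma^t\gamma^{(p)}=\nu(\gamma)I,\ \nu(\gamma)\in\fp^\times\}. \]
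By Steinberg's theorem, its irreducible representations are the $L(\mu)\otimes\nu^a$ with $\mu$ restricted. The defining equation of $\Gamma$ gives, for dominant $\zeta$,
\begin{equation}\label{eq:dual}
L(\zeta)^{(p)}\cong L(\zeta)^*\otimes\nu^{|\zeta|}\quad\text{and}\quad\Det^{p+1}=\nu^g\qquad\text{on }\Gamma.
\end{equation}
The first isomorphism is given by the contravariant form. Under it, the identity of $L(\zeta)$ becomes a tensor in $L(\zeta)\otimes L(\zeta)^{(p)}$ with nonzero component of weight $(p+1)\zeta$. Multiplying sections on the flag variety, we obtain an element
\begin{equation}\label{eq:h}
0\neq h_\zeta\in L(\zeta)\cdot L(p\zeta)\subset\nabla((p+1)\zeta)\quad\text{on which $\Gamma$ acts by }\nu^{|\zeta|}.
\end{equation}

\subsection{Siegel modular forms}\label{sect:siegel}

Let $X:=\mathscr A_{g,1,N}\otimes\fpbar$. Choose a smooth projective toroidal compactification $\Xb$ whose boundary $D$ has simple normal crossings; the pair lifts to the Witt vectors. Let $\E$ be the Hodge bundle of the semi-abelian scheme over $\Xb$, let $\E_\rho$ be its twist by $\rho$, and put $\omega:=\det\E$. Then $K_{\Xb}\cong\omega^{g+1}(-D)$. Moreover $\omega^m(-D_0)$ is ample for some $m$ and some effective divisor $D_0$ supported on $D$ \cite[IV.6.7, V.5.8]{FC}. The spaces of modular forms and of cusp forms are
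\[ M(\rho):=\H^0(X,\E_\rho)=\H^0(\Xb,\E_\rho),\qquad S(\rho):=\H^0(\Xb,\E_\rho(-D)). \]

A double coset $T$ in $\GSp_{2g}(\Q_\ell)$, $\ell\nmid pN$, acts by $(Tf)(A)=\sum_\phi\phi^*f(A')$, where $\phi:A\to A'$ runs over the quasi-isogenies of type $T$. These multiply the polarization by a power $\nu(T)$ of $\ell$. We define the twists of $\Phi$ by
\[ \Phi(a)(T):=\nu(T)^a\Phi(T). \]
For $\ell\equiv1\pmod N$, the operator $[\ell]$ attached to multiplication by $\ell$ acts through the scalar matrix $\ell$ in $\rho$. Hence there is a unique $e(\Phi)\in\Z/(p-1)$ with $\Phi([\ell])=\ell^{e(\Phi)}$ for all such $\ell$. We have $e(\Phi(a))=e(\Phi)+2a$. In weight $\Det^k$ we have $e(\Phi)=gk$, which is the necessity in Theorem~\ref{thm:main}(c).

Eigenvalues that occur in a subquotient of a finite-dimensional Hecke module occur in the module. By left exactness, eigenvalues in $S(\rho)$ occur in $S(L(\lambda))\subset S(\nabla(\lambda))$ for some constituent $L(\lambda)$ of $\rho$. The same holds for $M(\rho)$.

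\subsection{The superspecial locus and algebraic modular forms}\label{sect:ss}

Let $\Sigma\subset X$ be the reduced superspecial locus and $\I$ its ideal sheaf. For $x\in\Sigma$, the fibre $\E_x$ has a canonical hermitian $\fptwo$-structure. Its orthonormal bases, up to similitude, form a $\Gamma$-torsor over $\Sigma$. By~\cite[\S3]{Gh}, this torsor is Hecke-equivariantly the double coset space of $\GU_g(B)$ of level $U$. Here $U$ is the principal congruence subgroup of level $N$ away from $p$, and the kernel of reduction to $\Gamma$ at $p$.

The space $A(\tau)$ of algebraic modular forms of weight $\tau$ consists of the $\Gamma$-equivariant functions from the torsor to $\tau$. The functor $A$ is therefore exact, and
\[ \H^0(\Sigma,\E_\rho)=A(\rho|_\Gamma). \]
A quasi-isogeny of type $T$ multiplies the hermitian tensor in $\E_x\otimes\E_x^{(p)}$ by $\nu(T)$. So $\Phi$ occurs in $A(\tau)$ if and only if $\Phi(a)$ occurs in $A(\tau\otimes\nu^a)$.

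Verschiebung gives a map $V:\E\to\E^{(p)}$ on $\Xb$ that commutes with isogenies.

\begin{lem}\label{lem:V}
Let $x\in\Sigma$, and trivialize $\E$ near $x$ by a basis that is orthonormal at $x$. There are local coordinates $t_{ab}=t_{ba}$, $1\leq a\leq b\leq g$, at $x$ such that the matrix of $V$ is $(t_{ab})$ modulo $\I^2$.
\end{lem}
\begin{proof}
The map $V$ is the restriction of a surjection $\H^1_{\rm dR}\to\E^{(p)}$ that is horizontal for the Gauss--Manin connection. At $x$ the kernel of this surjection is $\E_x$. The resulting isomorphism $\E_x^*\cong\H^1_{{\rm dR},x}/\E_x\cong\E_x^{(p)}$ is, up to a scalar, the one given by the hermitian form. By horizontality, it identifies the derivative of $V|_\E$ at $x$ with the Kodaira--Spencer map $T_xX\to\Hom(\E_x,\E_x^*)$. The latter is an isomorphism onto the symmetric forms.
\end{proof}

In particular, the Hecke-equivariant map $\E\otimes\E^{(p)*}\to\I$ defined by $V$ identifies $\I/\I^2$ with the bundle on $\Sigma$ attached to $\Sym^2\Lambda^1\otimes\nu^{-1}$.

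\section{Construction of the Cartier operator}\label{sect:cartier}

Let $\pi:Y\to\Xb$ be the bundle of complete flags $0=\E_0\subset\E_1\subset\dots\subset\E_g=\E$. It has dimension $g^2$. For $\lambda\in\Z^g$ put
\[ \el(\lambda):=\bigotimes_i(\E_{g+1-i}/\E_{g-i})^{\lambda_i}. \]
For dominant $\lambda$ we have $\pi_*\el(\lambda)=\E_{\nabla(\lambda)}$, and the higher direct images vanish by Kempf's theorem. Also
\[ K_Y\cong\el(2,4,\dots,2g)(-D). \]

\subsection{Positivity}

Results like the next two appear in~\cite{Al}, following Brunebarbe, Goldring, Koskivirta and Stroh. We give short proofs. The quotient construction in the first is the one used by Yuan~\cite{Yu}.

\begin{lem}\label{lem:ample}
There is an effective divisor $D'$ supported on $D$ with the following property. If $\mu$ is strictly dominant and $p\mu_g>\mu_1$, then $\el(m\mu)(-D')$ is ample for all large $m$.
\end{lem}
\begin{proof}
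We first show that $\el(\mu)$ is nef when $\mu$ is dominant and $p\mu_g\geq\mu_1$. Let $C\to Y$ be a map from a smooth projective curve, let $G/C$ be the induced semi-abelian scheme, and put $h:=-\deg\Lie G$. The Hodge line bundle of any semi-abelian scheme over $C$ has nonnegative degree~\cite[V.2]{FC}.

After a Frobenius pullback, the Harder--Narasimhan quotients of $\Lie G$ are strongly semistable~\cite[Theorem 2.7]{La}. Let $\mathfrak h\subset\Lie G$ be the part with positive slopes. The $p$-th power map $\mathfrak h^{(p)}\to\Lie G/\mathfrak h$ vanishes for slope reasons. So $\mathfrak h$ is the Lie algebra of a finite flat subgroup of height one. If $G'$ is the quotient of $G$ by this subgroup, the factorization $G\to G'\to G^{(p)}$ of Frobenius gives an exact sequence
\[ 0\longrightarrow\mathfrak h\longrightarrow\Lie G\longrightarrow\Lie G'\longrightarrow\mathfrak h^{(p)}\longrightarrow0. \]
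Thus $h-(p-1)\deg\mathfrak h\geq0$. No subbundle of $\Lie G$ has larger degree than $\mathfrak h$, so every quotient bundle of $\E|_C$ has degree at least $-h/(p-1)$. Since $\el(\varpi_j)=\det(\E/\E_{g-j})$, we get
\[ \deg\el(\mu)|_C\geq\Bigl(\mu_g-\frac{\mu_1-\mu_g}{p-1}\Bigr)h\geq0. \]

The bundle $\el(\delta)$ is $\pi$-ample and $\omega^m(-D_0)$ is ample on $\Xb$. Hence some bundle $\el(\mu_0)(-D')$, with $D'$ a multiple of $D_0$, is ample on $Y$. For $\mu$ as in the statement, $\el(m\mu-\mu_0)$ is nef for large $m$.
\end{proof}

We call a representation $\rho$ \emph{positive} if
\[ p(\min\rho-2g)\geq\max\rho. \]
Positivity passes to constituents. It is preserved by tensoring with any $\rho'$ such that $p\min\rho'\geq\max\rho'$, for instance $\nabla(\sigma)$.

\begin{cor}\label{cor:lift}
Suppose $p>g^2$ and $\nabla(\lambda)$ is positive. Then every system in $S(\nabla(\lambda))$ is the reduction of the eigenvalues of a cusp form in characteristic $0$ of level $N$ and highest weight $\lambda$.
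\end{cor}
\begin{proof}
Write $\el(\lambda)(-D)=K_Y\otimes\el(\mu)$. Then $\mu$ satisfies the hypothesis of Lemma~\ref{lem:ample}. So $\el(\mu)$ is the round-up of an ample $\Q$-divisor with fractional part supported on $D$. Kawamata--Viehweg vanishing holds for simple normal crossings pairs of dimension less than $p$ that lift modulo $p^2$ \cite[Corollary 3.8]{Ha}. It gives $\H^1(Y,\el(\lambda)(-D))=0$. Hence all cusp forms of weight $\nabla(\lambda)$ lift, and the Deligne--Serre lemma lifts the eigenvalues.
\end{proof}

\subsection{The operator}

Put $\es:=\E_{\nabla(\sigma)}(-D)$, and let $F$ denote the absolute Frobenius.

\begin{prop}\label{prop:cartier}
There is a map $\mathscr C:F_*\es\to\es$ of $\mathscr O_{\Xb}$-modules that sends $\I\es$ into $\I\es$ and induces a bijection on $\es/\I\es$.
\end{prop}
\begin{proof}
For $1\leq j\leq g$, let $H_j$ be the determinant of the map $V:\E_j\to(\E/\E_{g-j})^{(p)}$ on $Y$. The product $H:=H_1\cdots H_g$ is a section of the line bundle $\mathscr M$ whose weight has $i$-th entry $p(g+1-i)-i$. Hence $K_Y\otimes\mathscr M=\el(\sigma)(-D)$. Using the trace $\Tr:F_*(K_Y\otimes\mathscr M^p)\to K_Y\otimes\mathscr M$, we set
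\[ \mathscr C(s):=\Tr(H^{p-1}s), \]
and push forward to $\Xb$.

Fix $x\in\Sigma$ and use the trivialization and coordinates of Lemma~\ref{lem:V}. Near $x$, the space $Y$ is a product with the flag variety $Z:=\pi^{-1}(x)$. The section $H_j$ vanishes along $Z$ to order at least $j$, so $H^{p-1}$ vanishes to order at least $d(p-1)$. Let $c\in\H^0(Z,\mathscr M^{p-1})$ be the coefficient of the monomial
\[ t:=\prod_{a\leq b}t_{ab}^{p-1} \]
in $H^{p-1}$. Modulo $\I$, the trace on the base extracts the coefficient of $t$. As $t$ has degree $d(p-1)$, we obtain
\[ \mathscr C(s)(x)=\Tr_Z\bigl(c\cdot s(x)\bigr). \]
This proves that $\mathscr C$ preserves $\I\es$.

We claim that $c\neq0$. At the standard flag, the leading term of $H_j$ is the upper right $j\times j$ minor of $(t_{ab})$. Give $t_{ab}$ the weight $ab$. By the rearrangement inequality, the unique term of largest weight in this minor is $t_{1,g-j+1}t_{2,g-j+2}\cdots t_{j,g}$. The product of these terms over $j$ contains each variable exactly once. So $t$ is the term of largest weight in the leading form of $H^{p-1}$, and the claim follows.

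By duality for Frobenius, $f\mapsto\Tr_Z(cf)$ is then a nonzero map $F_*(\el(\sigma)|_Z)\to\el(\sigma)|_Z$. Its source is generated by global sections, by (R2). It therefore induces a nonzero semilinear endomorphism of $\H^0(Z,\el(\sigma))=\nabla(\sigma)$.

The leading form of $H$ is built from $\E_x$ and its hermitian form, so $\Gamma$ preserves it up to scalars. On forms of degree $d(p-1)$, taking the coefficient of $t$ is reduction modulo the $p$-th powers of linear forms. Up to scalars, this commutes with linear changes of variables. Thus $c$ is an eigenvector of $\Gamma$, and the kernel of our endomorphism is $\Gamma$-stable. But $\nabla(\sigma)$ is a twist of the Steinberg representation, which is irreducible. The endomorphism is therefore bijective.
\end{proof}

\section{Restriction to the superspecial locus}\label{sect:main}

\begin{thm}\label{thm:res}
If $\rho$ is positive and has a good filtration, then restriction to $\Sigma$ is a surjection
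\[ S(\nabla(\sigma)\otimes\rho)\longrightarrow A(\nabla(\sigma)\otimes\rho). \]
\end{thm}
\begin{proof}
Call a vector bundle on $\Xb$ \emph{$\Sigma$-surjective} if each of its sections over $\Sigma$ extends to $\Xb$. Since $\Sigma$ is finite, this property passes to tensor products and to quotients.

Let $\mathscr G$ be a vector bundle, and let $\rho'$ have a good filtration and satisfy $p\min\rho'>\max\rho'+g-1$. We claim that $\mathscr G\otimes\E_{\St_q\otimes\rho'^{(q)}}$ is $\Sigma$-surjective for all large $q$. By (R2), the second factor is filtered by the bundles
\[ \pi_*\bigl(\el(-\delta)\otimes\el(\lambda+\delta)^q\bigr), \]
where $\nabla(\lambda)$ runs over the quotients in a good filtration of $\rho'$. By Lemma~\ref{lem:ample}, there is one $m$ for which all the bundles $\el(\lambda+\delta)^m(-D')$ are ample. Serre vanishing on $Y$, applied in each residue class of $q$ modulo $m$, gives
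\[ \H^1\bigl(\Xb,\I\otimes\mathscr G\otimes\E_{\St_q\otimes\rho'^{(q)}}(-\lfloor q/m\rfloor D')\bigr)=0 \]
for large $q$. As $D'$ is disjoint from $\Sigma$, the claim follows.

Apply the claim to the two pairs $(\mathscr G,\rho')=(\es,\rho\otimes\Det^{1-2g})$ and $(\omega^{g-1},\Det^g)$. By (R2), the tensor product of the two resulting bundles is $\es\otimes\E_{\rho^{(q)}}\otimes\E_{\End(\St_q)}$. Its quotient $\es\otimes\E_{\rho^{(q)}}$ is therefore $\Sigma$-surjective for some $q=p^n$.

By the projection formula, $\mathscr C^n$ gives a map
\[ F^n_*(\es\otimes\E_{\rho^{(q)}})\longrightarrow\es\otimes\E_\rho. \]
By Proposition~\ref{prop:cartier}, it is compatible with restriction to $\Sigma$ and is bijective there. Hence $\es\otimes\E_\rho$ is $\Sigma$-surjective.
\end{proof}

\subsection{Lifting weights}

We must now find each irreducible representation of $\Gamma$ inside a small representation of $\GL_g$ of a prescribed shape.

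\begin{prop}\label{prop:vector}
Let $\tau$ be an irreducible representation of $\Gamma$. There is a homogeneous representation $\rho$ of $\GL_g$ with a good filtration, with $\min\rho\geq1$ and $\max\rho\leq p+g$, such that some $\tau\otimes\nu^b$ is a constituent of $\nabla(\sigma)\otimes\rho$.
\end{prop}
\begin{proof}
Write $\tau=L(\mu)\otimes\nu^a$ with $\mu$ restricted. By \eqref{eq:dual} we may assume $0\leq\mu_g\leq p$. Choose $y\in\{0,\dots,p-1\}^g$ with $\sigma+y\equiv\mu\pmod p$, and let $y^+$ be its dominant rearrangement.

Let $G_1$ be the Frobenius kernel of $\GL_g$ and $T$ the diagonal torus. For every $y'\in\Z^g$, the character $e^{y'}\operatorname{ch}\nabla(\sigma)$ is that of the baby Verma module of $G_1T$ with highest weight $\sigma+y'$ \cite[II.9.2]{Ja}. So the character of $\nabla(\sigma)\otimes\nabla(y^+)$ is a sum of such characters, one of them with highest weight $\sigma+y$. It follows that $L(\mu)$ is a $G_1$-constituent of $\nabla(\sigma)\otimes\nabla(y^+)$. By (R3), this module has a $\GL_g$-constituent $L(\mu)\otimes L(\xi)^{(p)}$ with $\xi$ dominant.

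The entries of $\mu+p\xi$ lie between $p+g$ and $gp+p$, so $\xi_g\geq1$ and $\xi_1\leq g+1$. By \eqref{eq:dual}, $L(\xi)^{(p)}\otimes L(\xi)$ contains a power of $\nu$. Thus $\rho:=\nabla(y^+)\otimes\nabla(\xi)$ works.
\end{proof}

For scalar forms, only highest weights with even entries will be available.

\begin{lem}\label{lem:even}
Let $p$ be odd, and let $\mu$ be restricted with $|\mu|$ even. There is a dominant $\kappa\in2\Z^g$ with $\kappa_1-\kappa_g\leq(g+3)(p+1)$ such that some $L(\mu)\otimes\nu^b$ is a $\Gamma$-constituent of $\nabla(\kappa)$.
\end{lem}
\begin{proof}
Suppose $\mu$ has $2r$ odd entries; we may assume $r>0$. Let $j$ be the position of the $r$-th one, and put $c:=\mu_j$. Let $a+1,\dots,a+n$ be the positions where $\mu$ equals $c$, and call them the \emph{block}. Put $u:=j-a\geq1$ and $v:=n-u\geq0$.

\emph{Step 1: correcting the parity outside the block.} Define $\mu'$ from $\mu$ as follows. Round the entries before the block up to odd numbers, round the entries after the block up to even numbers, and replace the block by $((c+1)^v,c^u)$. Since $p-1$ is even, $\mu'$ is again restricted. We have added $1$ to exactly $(j-r)+r=j$ entries. By Pieri's rule and \eqref{eq:dual}, $L(\mu)\otimes\nu^j$ is a $\Gamma$-constituent of $\nabla(\mu')\otimes(\Lambda^j)^{(p)}$.

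Let $\Ind$ denote induction to $\GL_g$ from the parabolic subgroup with Levi factor $\mathbb G_m^a\times\GL_n\times\mathbb G_m^{g-a-n}$ that contains the Borel subgroup defining $\nabla$. A subscript $n$ indicates a representation of $\GL_n$. Let $\theta$ be the character given by the entries of $\mu'+p\varpi_j$ outside the block; these entries are even. Put
\[ Q:=\Det_n^c\otimes\Lambda_n^v\otimes(\Lambda_n^u)^{(p)}. \]
Multiplication of sections gives a map $\nabla(\mu')\otimes(\Lambda^j)^{(p)}\to\Ind(\theta\otimes Q)$. It is nonzero on the highest weight vector, so it is injective by (R3). Thus $L(\mu)\otimes\nu^j$ is a constituent of $\Ind(\theta\otimes Q)$.

\emph{Step 2: correcting the parity in the block.} Consider the even weight
\[ \beta:=\bigl((c+p+(p-1)v)^u,\ (c+1-(p-1)u)^v\bigr) \]
of $\GL_n$, and put $P:=\nabla_n(\beta)$. We construct a surjection $P\to Q$. On the Grassmannian with $\H^0(\mathscr O(1))=\Lambda_n^u$ and canonical bundle $K$, we have
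\[ P=\Det_n^{c+1}\otimes\H^0(K^{1-p}(p-1)),\qquad Q=\Det_n^{c+1}\otimes\Hom\bigl(\Lambda_n^u,(\Lambda_n^u)^{(p)}\bigr). \]
Send $s$ to the map $f\mapsto\Tr(sf)$. The Grassmannian is Frobenius split~\cite{MR}, so some $s_0\in\H^0(K^{1-p})$ has trace $1$. Then $\Tr(s_0f^{p-1}\cdot f)=f$, so our map is nonzero. It is surjective because $Q$ is irreducible by (R3).

\emph{Step 3: inducing the surjection.} Put $\zeta:=((v+1)^a,0^n,(-u-1)^{g-a-n})$. Let $W\subset\Hom(Q,P)$ be the preimage of the scalars in $\End(Q)$. The weights of $W$ have entries in $[-p(u+1),p(v+1)]$. So any $\GL_n$-dominant weight within these bounds, placed in the block and added to $p\zeta$, is dominant for $\GL_g$.

It follows that the evaluation map $\Ind(p\zeta\otimes W)\to p\zeta\otimes W$ is surjective. Indeed, consider the part of the source on which the centre of the Levi factor acts as it does on the target. Evaluation on this part is bijective if $W$ is replaced by a module $\nabla_n(\beta')$ within the same bounds~\cite[II.5.21]{Ja}. By Kempf's theorem the same is true for modules filtered by these. Finally, $W$ is the kernel of a map between two such modules, namely injectives of the truncated category~\cite[II.A]{Ja}, and $\Ind$ is left exact.

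The map $\Ind(p\zeta\otimes W)\to\nabla(p\zeta)$ is therefore nonzero, so its image contains $L(p\zeta)$. By \eqref{eq:h}, $h_\zeta$ lifts to $\Ind((p+1)\zeta\otimes W)$. Applying such a lift to sections of $\theta\otimes Q$, we find that $h_\zeta\cdot\Ind(\theta\otimes Q)$ lies in the image of
\[ \Ind\bigl((p+1)\zeta\otimes\theta\otimes P\bigr)\longrightarrow\Ind\bigl((p+1)\zeta\otimes\theta\otimes Q\bigr). \]
The source is $\nabla(\kappa)$, where $\kappa$ equals $\beta$ on the block and $\theta+(p+1)\zeta$ outside it. This $\kappa$ is even, and it is dominant because the source is nonzero. Multiplication by $h_\zeta$ is injective, so $\nabla(\kappa)$ has a constituent of the required form.

Finally, $\kappa_1\leq\mu_1+(p+1)(v+2)$ and $\kappa_g\geq\mu_g-(p+1)(u+1)$, while $\mu_1-\mu_g\leq(g-n)(p-1)$. These give the stated bound.
\end{proof}

Put $s:=(g+5)(p+1)/2$ if $p$ is odd, and $s:=g+1$ if $p=2$.

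\begin{prop}\label{prop:scalar}
Let $\tau$ be an irreducible representation of $\Gamma$ on which the scalars $\fp^\times$ act trivially. Then $\tau$ is a constituent of $\nabla(2\lambda)\otimes\nu^{-|\lambda|}$ for some $\lambda$ with $s\geq\lambda_1\geq\dots\geq\lambda_g\geq0$.
\end{prop}
\begin{proof}
If $p=2$, then $\nu$ is trivial. Write $\tau^*=L(\lambda)$ with $\lambda$ restricted and $0\leq\lambda_g\leq2$. Then $\tau\cong L(2\lambda)$ by \eqref{eq:dual}.

Let $p$ be odd, and write $\tau=L(\mu)\otimes\nu^a$. As $-1$ acts trivially, $|\mu|$ is even. Take $\kappa=2\lambda$ from Lemma~\ref{lem:even}. After adding a multiple of $(p+1)\varpi_g$, we have $0\leq\kappa_g\leq p-1$. Some $\tau\otimes\nu^b$ is a constituent of $\nabla(2\lambda)\otimes\nu^{-|\lambda|}$. The group $\fp^\times$ acts trivially on this module, so $2b\equiv0\pmod{p-1}$.

If $b\not\equiv0$, replace $\lambda$ by $\lambda+\frac{p+1}2\varpi_1$. Multiplication by $h_{\varpi_1}$ embeds $\nabla(\kappa)\otimes\nu$ in $\nabla(\kappa+(p+1)\varpi_1)$, so this changes $b$ by $1-\frac{p+1}2$ and makes it $0$ modulo $p-1$. In both cases $2\lambda_1\leq(g+5)(p+1)$.
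\end{proof}

\subsection{Proof of the main result}\label{sect:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi$ occur in $A(\tau)$ with $\tau$ irreducible.

(a) Apply Proposition~\ref{prop:vector} to $\tau\otimes\Det^{-5g}$, and tensor the result with $\Det^{5g}$. We obtain $\rho$ with a good filtration and with entries in $[5g+1,p+6g]$, such that some $\tau\otimes\nu^b$ is a constituent of $\nabla(\sigma)\otimes\rho$. It is positive, since $p(3g+1)\geq p+6g$. By Theorem~\ref{thm:res}, $\Phi(b)$ occurs in $S(\nabla(\sigma)\otimes\rho)$. This weight has size at most $gp+1+p+6g\leq(g+1)(p+6)$.

(b) Choose $a\equiv-b\pmod{p-1}$ with $g\leq a\leq g+p-2$. Let $\zeta$ be the dominant weight with $|\zeta|=a$ whose entries are $\lfloor a/g\rfloor$ or $\lceil a/g\rceil$. Replace $\rho$ by $\rho\otimes\nabla((p+1)\zeta)$. This is still positive and has a good filtration. By \eqref{eq:h}, $\tau$ itself is now a constituent of $\nabla(\sigma)\otimes\rho$. The size has increased by
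\[ (p+1)\lceil a/g\rceil\leq(p+1)\frac{p+2g-3}{g}\leq\frac{p^2}{g}+2(p+1). \]

(c) For $J=(j_1,\dots,j_s)\in\{0,\dots,g\}^s$, put $n:=\sum j_i$ and
\[ \Lambda_J:=\bigotimes_i\Lambda^{j_i},\qquad B_J:=\Lambda_J\otimes(\Lambda_J^*)^{(p)}. \]
The products of minors of $V$ of sizes $j_1,\dots,j_s$ give a map $\E_{B_J}\to\I^n$. This induces a Hecke-equivariant map
\[ m_J:S(B_J\otimes\Det^k)\longrightarrow S(\Det^k). \]
Let $R_J\subset\Sym^n(\Sym^2\Lambda^1)$ be spanned by the corresponding products of minors of the generic symmetric matrix. By Lemma~\ref{lem:V}, the image of $\E_{B_J}$ in $\I^n/\I^{n+1}$ is attached to the quotient $R_J\otimes\nu^{-n}$ of $B_J|_\Gamma$. Hence the kernel of $m_J$ is killed by the composite
\begin{equation}\label{eq:comp}
S(B_J\otimes\Det^k)\longrightarrow A(B_J\otimes\Det^k)\longrightarrow A(R_J\otimes\nu^{-n}\otimes\Det^k).
\end{equation}

We show that \eqref{eq:comp} is surjective. The module $B_J\otimes\Det^k$ is a quotient of $\nabla(\sigma)\otimes\rho$, where
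\[ \rho:=\nabla(\sigma)^*\otimes B_J\otimes\Det^k. \]
By (R1) and (R2), $\rho$ has a good filtration. We have $\min\rho\geq k-gp-1-ps$ and $\max\rho\leq k-p-g+s$. So $\rho$ is positive as soon as
\[ (p-1)k\geq(p^2+1)s+g(p^2+2p-1). \]
For odd $p$, the right side is at most $\frac12(g+5)(p^3+3p^2+5p-1)\leq\frac12(g+5)(p-1)(p+3)^2$. For $p=2$ it equals $12g+5$. In both cases our assumption on $k$ suffices, and Theorem~\ref{thm:res} gives the surjectivity. The target of \eqref{eq:comp} is therefore a Hecke subquotient of $S(\Det^k)$.

In every characteristic, the standard products of minors form a basis of the coordinate ring of symmetric matrices~\cite[\S5]{DP}. Consequently $\sum_JR_J$ has the same character as in characteristic $0$, namely $\sum\operatorname{ch}\nabla(2\lambda)$ over $s\geq\lambda_1\geq\dots\geq\lambda_g\geq0$.

If $e(\Phi)\equiv gk$, then $\fp^\times$ acts trivially on $\tau\otimes\Det^{-k}$. By Proposition~\ref{prop:scalar}, $\tau$ is a constituent of $R_J\otimes\nu^{-n}\otimes\Det^k$ for some $J$. Hence $\Phi$ occurs in $S(\Det^k)$.

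The weights obtained in (a), (b) and (c) are positive, so the last assertion follows from Corollary~\ref{cor:lift}.
\end{proof}

\section{Sharpness of the bounds}\label{sect:sharp}

From now on $p>4g^2$. Let $\chi$ be the cyclotomic character (mod $p$). The $p$-adic cyclotomic character has Hodge--Tate weight $1$.

\subsection{Reductions of crystalline representations}

Congruences such as (ii) below belong to integral Sen theory; see~\cite{BGK} for much more general results. We prove what we need using Wach modules.

\begin{lem}\label{lem:wach}
Let $T$ be a lattice in a crystalline representation of $G_{\Q_p}$ with Hodge--Tate weights $h_1,\dots,h_n\in[a,b]$. Suppose that its reduction has an increasing filtration whose successive quotients are characters $\psi_1,\dots,\psi_n$. Then there are integers $r_1,\dots,r_n\in[a,b]$ such that:
\begin{enumerate}
\item[(i)] $\psi_i=\chi^{r_i}$ on inertia;
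\item[(ii)] the multisets $\{r_i\}$ and $\{h_i\}$ agree modulo $p$;
\item[(iii)] if the subquotient formed by $\psi_i$ and $\psi_{i+1}$ is a twist of a tr\`es ramifi\'ee extension of $1$ by $\chi$, then $r_i-r_{i+1}\geq p$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal O$ be the coefficient ring and $\mathbb F$ its residue field. The Wach module $\mathcal N$ of $T$ is a free $\mathcal O[[z]]$-lattice in its $(\varphi,\Z_p^\times)$-module, with the following properties~\cite[\S\S II, III.4]{Be}.
\begin{itemize}
\item The group $\Z_p^\times$ preserves $\mathcal N$ and acts trivially on $\mathcal N/z\mathcal N$.
\item The lattice $z^b\mathcal N$ is $\varphi$-stable, and the cokernel of the linearization of $\varphi$ on it is killed by $(\varphi(z)/z)^{b-a}$.
\item The completion of $\mathcal N[1/p]$ at $z=\zeta_p-1$ is the lattice $\operatorname{Fil}^0$ in $\Q_p(\zeta_p)((\log(1+z)))\otimes D_{\rm cris}$. In particular, $\gamma:=1+p\in\Z_p^\times$ acts on the fibre there with eigenvalues $(1+p)^{h_i}$.
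\end{itemize}

Intersect the reduction of $\mathcal N$ with the given filtration. The graded pieces are lattices $z^{-r_i}\mathbb F[[z]]e_i$, where $\varphi$ and $\Z_p^\times$ act on $e_i$ by constants. The first property gives (i), and the second gives $a\leq r_i\leq b$.

For (ii), put $t:=\prod_{\epsilon^{p-1}=1}((1+z)^\epsilon-1)$. The invariants of $\mu_{p-1}\subset\Z_p^\times$ form a free $\mathcal O[[t]]$-module that generates $\mathcal N$. On it, $\gamma$ has a matrix $1+t\Theta(t)$. At $z=\zeta_p-1$ we have $t=p$, so the eigenvalues of $\Theta(p)$ are $((1+p)^{h_i}-1)/p\equiv h_i$.

Over $\mathbb F$ we have $t\equiv-z^{p-1}$ and $\gamma(z)/z\equiv1+z^{p-1}$ modulo $z^p$. Also $\gamma$ acts trivially on $\mathbb F[[z]]/z^p$. So $\gamma$ multiplies any generator of the $i$-th graded piece by $1+r_it$ modulo $z^p$. The eigenvalues of the reduction of $\Theta(0)$ are thus the $r_i$, which proves (ii).

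For (iii), twist the rank two subquotient and its lattice so that $\psi_{i+1}=1$ and $r_{i+1}=0$. Then $r_i\equiv1\pmod{p-1}$, and we must exclude $r_i\leq1$. Lift $e_{i+1}$ to an element $e$ of the lattice, and let $\gamma_0$ generate $\Z_p^\times$ topologically. In Herr's complex, the extension is represented by $((\varphi-1)e,(\gamma_0-1)e)$. Write $(\gamma_0-1)e=ye_i$, where $y\in z^{1-r_i}\mathbb F[[z]]$.

The cup product of this class with the unramified class $(1,0)$ is represented by $\pm y$, and $\H^2(G_{\Q_p},\chi)$ is detected by the residue of $y\,dz/(1+z)$~\cite{He}. If $r_i\leq1$, the residue vanishes. The extension is then peu ramifi\'ee, a contradiction.
\end{proof}

\subsection{Twists of the constant form}

Let $\Phi_0$ be the system of the constant form of weight $0$.

\begin{lem}\label{lem:twist}
Suppose that $\Phi_0(a)$ is the reduction of the eigenvalues of a cusp form in characteristic $0$ of level $N$ and highest weight $\lambda$, with $\lambda_g\geq g+1$. Then $a$ is congruent modulo $p-1$ to an integer between $0$ and $|\lambda|/p+d$.
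\end{lem}
\begin{proof}
Put $\mu:=\lambda-(g+1)\varpi_g$ and $w:=|\mu|+d=|\lambda|-d$. Let $\mathbb V$ be the $p$-adic local system of highest weight $\mu$ on $\mathscr A_{g,1,N}$, realized in the $|\mu|$-th tensor power of the relative $\H^1$. By~\cite[VI.5.5, VI.6.2]{FC}, the representation $\H^d(\mathscr A_{g,1,N,\overline\Q},\mathbb V)$ is crystalline at $p$ with Hodge--Tate weights in $[-w,0]$, and forms of weight $\lambda$ contribute to the weight $-w$.

The Kodaira--Spencer isomorphism twists the Hecke action by $\nu^{-d}$ here. We thus obtain a generalized Hecke eigenspace $W$ that has the Hodge--Tate weight $-w$ and whose eigenvalues reduce to $\Phi_0(a-d)$.

By the Eichler--Shimura relation (\cite[VII.4]{FC}; see also~\cite[\S5.6]{DHKZ}), geometric Frobenius at $\ell\nmid pN$ is a root of the Hecke polynomial on $W$. For $\Phi_0(a-d)$, the roots of this polynomial are among the $\ell^{a-d+i}$, $0\leq i\leq d$. By Chebotarev's theorem, the kernel of $\chi$ acts unipotently on the reduction of $W$, and the constituents of the reduction are among the $\chi^{-(a-d+i)}$.

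Lemma~\ref{lem:wach} now gives $r=-w+pj$, with $0\leq j\leq w/p$, such that $r\equiv-(a-d+i)\pmod{p-1}$ for some $0\leq i\leq d$. The central exponent gives $w\equiv2a-d$. Hence $a\equiv j+i\pmod{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Put $a:=p-2-4d$. Suppose $\Phi_0(a)$ is the system of an eigenform $f\in M(L(\lambda))$. Let $n$ be the largest integer such that $f$ is a section of $\I^n\E_{L(\lambda)}$.

We first show that $n(p-1)\leq|\lambda|$. The prime-to-$p$ Hecke translates of the curves $E\mapsto E^g$ are Zariski dense in $X$, by Chai's theorem on ordinary Hecke orbits~\cite{Ch}. So $f$ has nonzero pullback to a modular curve of level prime to $p$, over which the abelian scheme is prime-to-$p$ isogenous to $E^g$. This pullback is a tuple of elliptic modular forms of weight $|\lambda|$. They vanish to order at least $n$ at all supersingular points, so they are divisible by the $n$-th power of the Hasse invariant. This proves the inequality.

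The leading term of $f$ along $\Sigma$ shows that $\Phi_0(a)$ occurs in $A(\tau)$ for a constituent $\tau$ of $L(\lambda)\otimes\Sym^n(\Sym^2\Lambda^1\otimes\nu^{-1})$. The scalars $z\in\fptwo^\times$ act on $\tau$ by $z^m$, where
\[ m:=|\lambda|-n(p-1)\in[0,g\lambda_1]. \]

By the proof of Theorem~\ref{thm:main}(a), some $\tau\otimes\nu^b$ is a constituent of a homogeneous representation of degree $m'$, with $0\leq m'\leq g(g+1)(p+6)\leq4dp$. Moreover $\Phi_0(a+b)$ lifts to characteristic $0$ in a weight of degree $m'$. Comparing the actions of $\fptwo^\times$ gives $m'\equiv m+b(p+1)\pmod{p^2-1}$. By Lemma~\ref{lem:twist}, $a+b\equiv c\pmod{p-1}$ with $0\leq c\leq5d$. Therefore
\[ m\equiv m'+(a-c)(p+1)\pmod{p^2-1}. \]
The right side is less than $p^2-1$ and at least $(p-2-9d)(p+1)$. As $m\geq0$, we conclude that $g\lambda_1\geq m\geq(p-2-9d)p$. Hence $\lambda_1\geq p^2/g-5(g+1)p$.
\end{proof}

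\subsection{A symmetric power}

Let $\Delta\subset\Sp_{2g}(\Z)$ be the principal congruence subgroup of level $N$. Let $V_\mu$ be the Weyl module of $\Sp_{2g}$ of highest weight $\mu$, and put $\mu_0:=(p-1)(g,\dots,1)=\sigma-(g+1)\varpi_g$. The Hecke operators with $\nu(T)=1$ act on the cohomology of $\Delta$, and their eigenvalues are unaffected by twisting. A cusp form in characteristic $0$ of highest weight $\lambda$, with $\lambda_g\geq g+1$, contributes to $\H^d(\Delta,V_{\lambda-(g+1)\varpi_g})$. We use three known results.

\begin{enumerate}
\item[(A)] A system of eigenvalues in $\H^i(\Delta,V_\mu\otimes\overline\Q_p)$ has a semisimple Galois representation $r$ of dimension $2g+1$ matching its standard Satake parameters. If $r$ is irreducible, then $i=d$, and $r$ is crystalline at $p$ with Hodge--Tate weights $0$ and $\pm(\mu_j+g+1-j)$. (See \cite{Ar,CH} and~\cite[Chapter V]{Sc}. Boundary classes give reducible $r$. An irreducible $r$ comes from a cuspidal representation of $\GL_{2g+1}$, whose archimedean packet on $\Sp_{2g}$ consists of discrete series.)
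\item[(B)] Let $f$ be a newform without CM, of weight $p+1$, trivial character and level prime to $p$. There is a Siegel cusp eigenform of weight $\sigma$ and of some level prime to $p$ with $r=\Sym^{2g}r_f\otimes(\det r_f)^{-g}$. (The symmetric power is cuspidal by~\cite{NT}. By \cite[Theorem 1.5.2]{Ar}, every member of the corresponding packet on $\Sp_{2g}$ is automorphic.)
\item[(C)] Let $\St$ be the Steinberg module of $\Sp_{2g}(\fp)$. Its multiplicity in $V_\mu\otimes\fpbar$ is
\[ [V_\mu:\St]=\sum_{\eta\text{ dominant}}[V_\mu\otimes V_\eta:V_{\mu_0+p\eta}], \]
where the multiplicities on the right are taken in characteristic $0$. (This is the formula of Chastkofsky and Jantzen; see \cite[Satz 1.5]{Ja2} and \cite[\S3.1]{BNP}.)
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
The elliptic curve $E:y^2+xy=x^3+p$ has $c_4=1$ and discriminant $-p(1+432p)$. It is semistable, so $E[p]$ has Galois image $\GL_2(\fp)$~\cite{Ma}. Its Tate parameter at $p$ has valuation $1$, so $E[p]$ is tr\`es ramifi\'ee at $p$. By modularity, $E[p]$ comes from a newform $f$ as in (B)~\cite{Ed}.

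Let $N\geq3$ be a level of the resulting Siegel form. Since $|\sigma|=(p+1)d$ is even, the reduction of its eigenvalues has a twist $\Phi$ with $e(\Phi)=0$.

The representation $\Sym^{2g}E[p]$ is absolutely irreducible. Its restriction to $G_{\Q_p}$ is filtered by $2g+1$ characters. The extension classes between consecutive ones are $1,2,\dots,2g$ times that of $E[p]$, so they are all tr\`es ramifi\'ees. Suppose that eigenvalues in $\H^i(\Delta,V_\mu\otimes\overline\Q_p)$ reduce to those of $\Phi$. Then (A) and Lemma~\ref{lem:wach}(iii) give $2(\mu_1+g)\geq2gp$, so
\begin{equation}\label{eq:large}
i=d\qquad\text{and}\qquad\mu_1\geq g(p-1).
\end{equation}

Suppose a twist of $\Phi$ occurs in $S(\nabla(\lambda))$, with $\lambda_g\geq0$ and $\lambda_1\leq(g-1)p+1$. Multiply by the Hasse invariant $\det V$. This preserves the eigenvalues and gives the weight $\lambda+(p-1)\varpi_g$, which is positive. Corollary~\ref{cor:lift} and \eqref{eq:large} give $\lambda_1+p-1\geq gp+1$, a contradiction.

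For a representation $W$ of $\Sp_{2g}(\fp)$, let $\mathscr E(W)$ be the Euler characteristic of the generalized $\Phi$-eigenspace of $\H^*(\Delta,W)$. It is additive in $W$, and for $W=V_\mu\otimes\fpbar$ it can be computed in characteristic $0$. The $V_\mu$ with $\mu$ restricted for $\Sp_{2g}$ span the Grothendieck group. Every such $\mu$ other than $\mu_0$ has $\mu_1<g(p-1)$. For these $\mu$, both $\mathscr E(V_\mu)$ and $[V_\mu:\St]$ vanish, by \eqref{eq:large} and (C). Hence
\[ \mathscr E(W)=[W:\St]\,\mathscr E(\St)\qquad\text{for all }W. \]

Now suppose a twist of $\Phi$ occurs in $S(\Det^k)$ with $k\geq0$. As above, it lifts to characteristic $0$ in weight $k+p-1$. Put $n:=k+p-1-(g+1)$. By \eqref{eq:large} there is no cancellation in $\mathscr E(V_{n\varpi_g})$, so this number is nonzero. By (C), there is $\eta$ such that $V_\kappa$ occurs in $V_{n\varpi_g}\otimes V_\eta$, where $\kappa:=\mu_0+p\eta$.

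Then $\kappa-n\varpi_g$ is a weight of $V_\eta$, so $|\kappa_i-n|\leq\eta_1$ for all $i$. It follows that
\[ 2\eta_1\geq\kappa_1-\kappa_g\geq(g-1)(p-1),\qquad n\geq\kappa_1-\eta_1=(p-1)(g+\eta_1). \]
Therefore $k>(p-1)\eta_1\geq\frac12(g-1)(p-1)^2$.
\end{proof}

\end{document}
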